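\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Un}{\mathrm U}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ep}{\varepsilon}

\title{Free energies and genus expansions for link invariants\\ with macroscopic colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the coloured HOMFLY polynomial of an arbitrary link, specialised to rank $N$ and coloured by Young diagrams with order $N^2$ boxes, has no zero when the 't Hooft coupling lies in a complex disc independent of $N$. On this disc, its normalised logarithm has an asymptotic expansion in the powers $N^{2-2g}$, uniformly in the colours. The coefficients depend only on the rescaled shapes of the diagrams. This is the closed string form predicted by the proposal of Gomis and Okuda for large Wilson loops in Chern--Simons theory.
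\end{abstract}

\section{Introduction}

This paper is about the quantum invariants of a link when the rank of the group, the height of the colours and their width go to infinity at the same speed. Let $L\subset S^3$ be a framed oriented link with $m$ components, and let $\lambda=(\lambda^1,\dots,\lambda^m)$ be Young diagrams with at most $N$ rows. We write $H_L(\lambda;h)$ for the Reshetikhin--Turaev invariant \cite{RT} attached to $U_q(\mathfrak{gl}_N)$, with $q=e^h$, and to the irreducible representations $V_{\lambda^c}$. It is the coloured HOMFLY polynomial evaluated at $a=q^N$ (see \cite{GLL}), and it represents a Wilson loop expectation in $\Un(N)$ Chern--Simons theory. In terms of the 't Hooft coupling $t=Nh$, let us set
\[
J_N(\lambda;t)=\frac{H_L(\lambda;t/N)}{\prod_{c=1}^m\dim V_{\lambda^c}} .
\]
This is an entire function of $t$, equal to $1$ at $t=0$. When the diagrams have order $N^2$ boxes, it is a sum of exponentially many complex terms. The first difficulty is to prove that they do not cancel.

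\medskip
\textbf{Wilson loops with $N^2$ boxes:} For fixed colours, large $N$ duality describes $H_L$ by open strings \cite{GV,OV}. Gomis and Okuda \cite{GO} proposed that a large colour changes the geometry itself. The invariant should then be the closed string partition function of a ``bubbling'' Calabi--Yau threefold, whose K\"ahler parameters are the side lengths of the diagram multiplied by the string coupling. They verified this for the unknot and gave physical arguments for all links. Their proposal predicts that $\log J_N$ has a genus expansion $\sum_gN^{2-2g}F_g$, where $F_g$ depends on the shapes of the diagrams. To our knowledge, even the existence of the first term was open for a general link. We prove the whole expansion, for every link, at small coupling.

Fix an integer $R\ge1$. Let $\Y_{N,R}$ be the set of Young diagrams with at most $N$ rows and at most $RN$ columns, and let $|\lambda|$ be the total number of boxes of $\lambda^1,\dots,\lambda^m$.

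\begin{thm}\label{thm:zero}
For every $L$ and $R$, there exists $t_0>0$ with the following property. For all $N\ge1$ and $\lambda\in\Y_{N,R}^m$, the function $J_N(\lambda;\cdot)$ has no zero in the disc $|t|\le t_0$. On this disc, the logarithm vanishing at $t=0$ satisfies
\[
|\log J_N(\lambda;t)|\le|\lambda| .
\]
\end{thm}

\medskip
\textbf{Genus expansion:} Let $D$ be a closed subset of $[0,R]\times[0,1]$ which is a lower set for the product order. We encode it by its \emph{shape}
\[
\omega_D(u)=\mathrm{Leb}\{y:(y+u,y)\in D\},\qquad\text{so that}\quad \int f(u)\,\omega_D(u)\,du=\int_Df(x-y)\,dx\,dy .
\]
The shapes are the functions $\omega$ such that $|u|+2\omega(u)$ is $1$-Lipschitz and $0\le\omega\le\omega_{[0,R]\times[0,1]}$. They form a compact convex subset $\Yc_R$ of $L^1(\mathbb R)$. Drawing the diagrams with boxes of side $1/N$ associates to $\lambda\in\Y_{N,R}^m$ an element $\omega_{\lambda,N}\in\Yc_R^m$.

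\begin{thm}\label{thm:genus}
There exist continuous functions $F_0,F_1,\dots$ on $\{|t|<t_0\}\times\Yc_R^m$, holomorphic in $t$, such that for every $k\ge1$ and $t_1<t_0$,
\[
\log J_N(\lambda;t)=\sum_{g=0}^{k-1}N^{2-2g}F_g(t,\omega_{\lambda,N})+O(N^{2-2k}),
\]
uniformly in $N\ge1$, $\lambda\in\Y_{N,R}^m$ and $|t|\le t_1$. In particular, if $\omega_{\lambda(N),N}\to\omega$, then $N^{-2}\log J_N(\lambda(N);t)\to F_0(t,\omega)$.
\end{thm}

No regularity is required of the diagrams, and their number of corners may grow with $N$. The disc contains the values $q=e^{i\pi/(\kappa+N)}$ of Chern--Simons theory at all levels $\kappa\ge\pi N/t_0$.

Let us state the limits of these results. Some restriction on $t$ is needed in Theorem \ref{thm:zero}. Indeed, for the unknot coloured by one row of length $RN$, with $N\geq2$, the invariant vanishes at $h=i\pi/((R+1)N-1)$. We do not determine the best $t_0$ and we obtain nothing at large coupling. Nor do we identify the functions $F_g$ with Gromov--Witten potentials, which is the geometric part of the proposal of \cite{GO}.

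\medskip
\textbf{Other asymptotic regimes:} At fixed rank, Garoufalidis and L\^e \cite{GL} obtained the asymptotics of the coloured Jones polynomial of every knot at small angles. For closed $3$-manifolds, Garoufalidis, L\^e and Mari\~no \cite{GLM} showed that the fixed genus parts of the formal free energy converge on a common disc. For knots with fixed colours, the formal genus expansion is studied in \cite{MMS}. These results do not control the invariant itself when the rank and the colours grow together.

In our regime, the unknot is given by a product formula, and the Hopf link reduces to the Harish-Chandra--Itzykson--Zuber integral. The limit of the latter is known for real parameters \cite{GZ,CGM}. For complex parameters, it is the object of a conjecture in \cite{GGN} and of the preprint \cite{Novak}.

\medskip
\textbf{Matrix integrals at complex coupling:} We write $J_N$ as a unitary integral of a fermionic integral. The fermionic integral is the Ooguri--Vafa partition function with order $N$ branes, and we expand its cumulants over trees \cite{BK,AR}. Dahlqvist \cite{D} obtained a radius of convergence independent of $N$ for the unitary Brownian motion from the fact that a tree merges several traces into a single trace of bounded matrices. We use this mechanism with Grassmann matrices in place of unitary ones. Realised as operators, as in \cite{OS,ABDG}, they are bounded by the Pauli principle.

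Time-ordered covariances have no such bounded realisation \cite{PS}. As is usual in constructive field theory, we treat them scale by scale. The passage from Theorem \ref{thm:zero} to Theorem \ref{thm:genus} uses Markov's inequality in the variable $1/N$, a technique from \cite{CGTV}.

\medskip
\textbf{Organisation of the paper:} Section 2 expresses $H_L$ through the Knizhnik--Zamolodchikov equation and describes its Taylor coefficients. Section 3 contains two estimates on matrix integrals, which do not involve links. The first one is applied to the Ooguri--Vafa partition function in section 4. The two theorems are proved in section 5.

\section{Coloured HOMFLY polynomials and their Taylor coefficients}

We write $s_\mu$ for the Schur function of a diagram $\mu$, and $\mu'$ for the transposed diagram. The content of the box in row $i$ and column $j$ is $\ct=j-i$. We set $(N)_\mu=\prod_{\square\in\mu}(N+\ct(\square))$.

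\subsection{The holonomy of a braid}

Let us fix a braid on $b$ strands whose closure, with the blackboard framing, is $L$. It is given by smooth paths $z_1,\dots,z_b:[0,1]\to\C$, distinct at all times, with $z_k(1)=z_{\tau(k)}(0)$ for a permutation $\tau$. The cycles of $\tau$ are the components of $L$. We put
\[
\gamma_{kl}=\frac1{i\pi}\,\frac{z_k'-z_l'}{z_k-z_l},\qquad Q=\mathrm{diag}(q^{N-1},q^{N-3},\dots,q^{1-N}).
\]

Let $\mathcal P$ be the space of polynomial functions of $g=(g_1,\dots,g_b)\in\Mat_N(\C)^b$. Its dual $\mathcal P^*$ is an algebra for the convolution
\[
(uv)(f)=(u\otimes v)\big((g,g')\mapsto f(g_1g_1',\dots,g_bg'_b)\big).
\]
The unit is the evaluation at $(1,\dots,1)$. For $k<l$, define $\Omega_{kl}\in\mathcal P^*$ by
\[
\Omega_{kl}(f)=\sum_{i,j=1}^N\frac{\partial^2f}{\partial(g_k)_{ij}\,\partial(g_l)_{ji}}(1,\dots,1).
\]
For $s\le s'$, let $\Uc_{[s,s']}\in\mathcal P^*$ be the solution of
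\begin{equation}\label{KZ}
\partial_{s'}\,\Uc_{[s,s']}=h\sum_{k<l}\gamma_{kl}(s')\,\Omega_{kl}\,\Uc_{[s,s']},\qquad \Uc_{[s,s]}=1 .
\end{equation}
On polynomials of bounded degree, this is a linear equation in finite dimension, so the solution is entire in $h$. We write $\Uc=\Uc_{[0,1]}$.

Let $V_k$ be the representation colouring the strand $k$. Applying $\Uc$ to the matrix-valued function $g\mapsto g_1\otimes\dots\otimes g_b\in\mathrm{End}(V_1\otimes\dots\otimes V_b)$ gives the holonomy of the Knizhnik--Zamolodchikov equation. We use the following consequence of the Drinfeld--Kohno theorem (\cite{Dr}, \cite[Ch.~XIX]{Kassel}, \cite{LM}). On the multiplicity space of each irreducible representation $V_\nu$, this holonomy, followed by the permutation $\tau$ of the factors, has the same trace as the braid acting by $R$-matrices. The equality holds for power series in $h$, hence for all $h\in\C$.

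The invariant $H_L$ is the sum of these traces weighted by the quantum dimensions $s_\nu(Q)$. Inserting $Q\otimes\dots\otimes Q$ in the ordinary trace produces exactly these weights. Therefore
\begin{equation}\label{trace}
H_L(\lambda;h)=\Uc\Big(\prod_{c=1}^ms_{\lambda^c}(G_c)\Big),\qquad G_c=Qg_{k_p}\cdots Qg_{k_2}\,Qg_{k_1},
\end{equation}
where $(k_1\,k_2\cdots k_p)$ is the $c$-th cycle of $\tau$.

\subsection{Dependence on the rank and on the shapes}

\begin{lem}\label{lem:taylor}
For each $d\ge1$, there is a polynomial $R_d(N,\omega)$ of degree at most $2d$ in the moments $\int u^j\omega_c(u)\,du$, $0\le j<2d$, $1\le c\le m$, such that:
\begin{itemize}
\item[i)] its coefficients are even rational functions of $N$, which become polynomials after multiplication by $N^2\prod_{|j|\le2d}(N+j)^{3d}$;
\item[ii)] for $N\ge2d$, the coefficient of $t^d$ in $N^{-2}\log J_N(\lambda;t)$ is $R_d(N,\omega_{\lambda,N})$.
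\end{itemize}
\end{lem}

\begin{proof}
We need three facts from \cite{OO} about the shifted Schur functions $s^*_\mu$. The first is the binomial formula
\begin{equation}\label{binomial}
\frac{s_\nu(1+Y)}{\dim V_\nu}=\sum_{\mu}\frac{s^*_\mu(\nu)}{(N)_\mu}\,s_\mu(Y),\qquad Y\in\Mat_N(\C),
\end{equation}
where $\mu$ has at most $N$ rows, and $s^*_\mu(\nu)=0$ unless $\mu\subset\nu$. The second is the duality $s^*_\mu(\nu')=s^*_{\mu'}(\nu)$. The third is that $s^*_\mu$ is a polynomial of weight at most $|\mu|$ in the algebraically independent functions $p_j(\nu)=\sum_{\square\in\nu}\ct(\square)^j$, $j\ge0$, where $p_j$ has weight $j+1$. (These are triangular combinations of the shifted power sums.)

By (\ref{trace}) and (\ref{binomial}),
\begin{equation}\label{expand}
J_N(\lambda;t)=\sum_{\mu^1,\dots,\mu^m}w_\mu(N,t/N)\prod_{c}\frac{s^*_{\mu^c}(\lambda^c)}{(N)_{\mu^c}},\qquad
w_\mu(N,h)=\Uc\Big(\prod_cs_{\mu^c}(G_c-1)\Big).
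\end{equation}
The coefficient of $h^e$ in $\Uc$ is a combination, independent of $N$, of products of $e$ factors $\Omega_{kl}$. It involves derivatives of order at most $2e$ at the identity. The function $\prod_cs_{\mu^c}(G_c-1)$ vanishes to order $|\mu|$ in the variables $(h,g-1)$. Hence only the terms with $|\mu|\le2e$ contribute to the coefficient of $t^e$ in (\ref{expand}).

Next, each factor $\Omega_{kl}$ acts on products of traces of words in $Q,g_1,\dots,g_b$ through the identities
\[
\sum_{i,j}\Tr(Ae_{ij}Be_{ji})=\Tr A\,\Tr B,\qquad\sum_{i,j}\Tr(Ae_{ij})\Tr(Be_{ji})=\Tr(AB).
\]
It changes the number of traces by one, where the trace of the empty word is counted. At $g=1$, each trace becomes $\Tr Q^j=\sinh(jNh)/\sinh(jh)$, or $N$ if $j=0$. This is a series in $h$ with coefficients in $\C[N]$, and it is odd under $(N,h)\mapsto(-N,-h)$. So the value of $\Uc$ on a product of $\ell$ traces lies in $\C[N][[h]]$, and is multiplied by $(-1)^\ell$ under this substitution. Changing the sign of every power sum transforms $s_\mu$ into $(-1)^{|\mu|}s_{\mu'}$. Thus $w_\mu\in\C[N][[h]]$, and
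\[
w_\mu(-N,-h)=(-1)^{|\mu|}w_{\mu'}(N,h),\qquad\text{while}\quad(-N)_{\mu^c}=(-1)^{|\mu^c|}(N)_{(\mu^c)'} .
\]

Finally, if a diagram $\nu$ has shape $\omega$ at scale $1/N$, integration over each box gives
\[
\sum_{\square\in\nu}e^{z\ct(\square)}=\Big(\frac{z/2}{\sinh(z/2)}\Big)^2N^2\int e^{Nzu}\omega(u)\,du .
\]
So $p_j(\nu)$ is a fixed combination of the quantities $N^{k+2}\int u^k\omega$, with $k\le j$ and $k\equiv j$ modulo $2$. Changing $N$ into $-N$ at fixed $\omega$ multiplies $p_j$ by $(-1)^j$, as transposition does. It therefore changes $s^*_\mu$ into $s^*_{\mu'}$.

For $N\ge2e$, the coefficient of $t^e$ in (\ref{expand}) is thus a polynomial of weight at most $2e$ in the moments, the $j$-th moment having weight $j+1$. It is even in $N$, because $N\mapsto-N$ exchanges the terms $\mu$ and $\mu'$. Each of its terms has a denominator made of at most $3e$ factors $N+j$, with $|j|\le2e$. The coefficient of $t^d$ in the logarithm is a combination of products of such coefficients, whose indices $e$ add up to $d$. The lemma follows.
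\end{proof}

\section{Two estimates on matrix integrals}

\subsection{Fermionic integrals}

Let $n\ge1$. A \emph{field} is an $n\times n$ matrix of generators of a Grassmann algebra. Let $W$ be an even element of the algebra generated by fields $\Psi=(\Psi_1,\dots,\Psi_p)$. We define its gradients, with left derivatives, by
\[
(\nabla_{\Psi_k}W)_{ij}=\frac1n\,\frac{\partial W}{\partial(\Psi_k)_{ji}} .
\]
If $Y_1,\dots,Y_p$ are matrices with odd entries, then $\frac d{dz}W(\Psi+zY)|_{z=0}=n\sum_k\Tr(Y_k\nabla_{\Psi_k}W)$.

A \emph{point} is a tuple $\Theta=(\Theta_1,\dots,\Theta_p)$ of $n\times n$ matrices, whose entries are operators on a finite dimensional Hilbert space $\mathcal H$, anticommute pairwise and have square zero. Substituting $\Theta$ for $\Psi$ is an algebra morphism. We write $\|\Theta\|$ for the largest operator norm of the $\Theta_k$ on $\C^n\otimes\mathcal H$. For a matrix $A$ with entries in the Grassmann algebra, let
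\[
\|A\|_r=\sup_{\|\Theta\|\le r}\|A(\Theta)\|,\qquad\text{and let}\quad|W|_r=\max_k\|\nabla_{\Psi_k}W\|_r .
\]
The quantity $\|A\|_r$ is finite and grows at most polynomially in $r$. It is a norm, as the rescaled regular representation shows.

Let $(\xi,\bar\xi)$ be a further pair of fields. The Gaussian expectation $\E$ consists in applying the operator $\exp\big(\frac1n\sum_{j,\alpha}\partial_{\bar\xi_{\alpha j}}\partial_{\xi_{j\alpha}}\big)$ and setting $\xi=\bar\xi=0$. For odd matrices $\eta,\bar\eta$ not involving $\xi,\bar\xi$, and for $Y,Z\in\Mat_n(\C)$, it satisfies
\begin{equation}\label{gauss}
\E\,e^{n\Tr(\bar\eta\xi+\bar\xi\eta)}=e^{n\Tr(\bar\eta\eta)},\qquad\E\,e^{-n\Tr(\bar\xi Y\xi Z)}=\det(1+Y\otimes Z).
\end{equation}
We use the same notation for any finite number of independent pairs. If $A$ depends on $(\Psi,\xi,\bar\xi)$, then $\|A\|_{r,4}$ denotes the supremum over the points whose components have norm at most $r$ for $\Psi$, and at most $4$ for $\xi$ and $\bar\xi$.

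\begin{lem}\label{lem:tree}
Let $W(\Psi,\xi,\bar\xi)$ be even. Assume that its gradients with respect to the integrated fields have norm $\|\cdot\|_{r,4}$ at most $\ep\le1/25$. Then $\E e^W$ is invertible, and for every matrix $A(\Psi,\xi,\bar\xi)$,
\[
\|\E A\|_r\le\|A\|_{r,4},\qquad\Big\|\frac{\E[Ae^W]}{\E e^W}-\E A\Big\|_r\le20\,\ep\,\|A\|_{r,4}.
\]
\end{lem}

\begin{proof}
Define the cumulants $C_k(A)$ by $\E[Ae^{zW}]/\E e^{zW}=\sum_{k\ge0}C_k(A)z^k/k!$, for small $z$. We shall prove that
\begin{equation}\label{cumulant}
\|C_k(A)\|_r\le k!\,(4e\ep)^k\|A\|_{r,4}.
\end{equation}
This suffices. Indeed $4e\ep<1/2$, so the case $A=W$ shows that the logarithmic derivative of $\E e^{zW}$ extends holomorphically to $|z|<2$. Hence $\E e^{zW}$ is an exponential on that disc. Summing (\ref{cumulant}) over $k\ge1$ gives the factor $4e\ep/(1-4e\ep)\le20\ep$.

\emph{The tree formula.} Take replicas $(\xi^i,\bar\xi^i)$, $0\le i\le k$, of the integrated fields. For $i\neq i'$, let
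\[
\Delta_{ii'}=\frac1n\sum\big(\partial_{\bar\xi^{i'}_{\alpha j}}\partial_{\xi^i_{j\alpha}}+\partial_{\bar\xi^{i}_{\alpha j}}\partial_{\xi^{i'}_{j\alpha}}\big),
\]
where the sum is over $j$, $\alpha$ and the integrated pairs. The forest formula \cite{BK,AR} states that
\begin{equation}\label{BKAR}
C_k(A)=\sum_T\int_{[0,1]^T}\E_s\Big[\prod_{\{i,i'\}\in T}\Delta_{ii'}\;\,A(\Psi,\xi^0,\bar\xi^0)\prod_{i=1}^kW(\Psi,\xi^i,\bar\xi^i)\Big]\,ds .
\end{equation}
Here $T$ runs over the trees on $\{0,\dots,k\}$, and $\E_s$ is the Gaussian expectation with $\E_s[\xi^i_{j\alpha}\bar\xi^{i'}_{\alpha j}]=s_{ii'}/n$. The number $s_{ii'}$ is the minimum of $s$ along the path from $i$ to $i'$ in $T$, and $s_{ii}=1$. The matrix $(s_{ii'})$ is positive semidefinite.

\emph{A bounded realisation of $\E_s$.} By positivity, a finite dimensional fermionic Fock space carries, for each pair, two independent families of annihilation operators $\mathsf a^i_{j\alpha}$ and $\mathsf b^i_{j\alpha}$, with
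\[
\{\mathsf a^i_{j\alpha},(\mathsf a^{i'}_{j'\alpha'})^*\}=\{\mathsf b^i_{j\alpha},(\mathsf b^{i'}_{j'\alpha'})^*\}=s_{ii'}\delta_{jj'}\delta_{\alpha\alpha'} .
\]
Let us set
\[
\Xi^i_{j\alpha}=n^{-1/2}\big(\mathsf a^i_{j\alpha}+(\mathsf b^i_{j\alpha})^*\big),\qquad\bar\Xi^i_{\alpha j}=n^{-1/2}\big((\mathsf a^i_{j\alpha})^*-\mathsf b^i_{j\alpha}\big).
\]
All these operators anticommute. By Wick's rule, their vacuum expectations are given by $\E_s$.

For fixed $i$, consider the matrix $\mathsf a=(\mathsf a^i_{j\alpha})_{j,\alpha}$. Then $\mathsf a^*\mathsf a=\sum_{\alpha,\beta}e_{\alpha\beta}\otimes E_{\alpha\beta}$, where $E_{\alpha\beta}=\sum_j(\mathsf a^i_{j\alpha})^*\mathsf a^i_{j\beta}$. The $E_{\alpha\beta}$ form a multiple of the representation of $\mathfrak{gl}_n$ on $\Lambda(\C^n\otimes\C^n)$, whose highest weights $\mu$ satisfy $\mu_1\le n$. On the component of highest weight $\mu$, the eigenvalues of $\sum e_{\alpha\beta}\otimes E_{\alpha\beta}$ are among the numbers $\mu_\alpha+n-\alpha$. This is seen by computing the Casimir operator on $(\C^n)^*\otimes V_\mu$. Hence $\|\mathsf a\|^2\le2n$. The same holds for the transposed matrix and for $\mathsf b$. So $\Xi^i$ and $\bar\Xi^i$ have norm at most $2\sqrt2<3$.

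Let $\Theta$ be a point with $\|\Theta\|\le r$, and let $\Gamma$ be the parity operator of the Fock space. Substitute $\Theta\otimes\Gamma$ for $\Psi$ and $(1\otimes\Xi^i,1\otimes\bar\Xi^i)$ for $(\xi^i,\bar\xi^i)$, and compress to the vacuum. This computes $\E_s[\,\cdot\,](\Theta)$. Compression does not increase norms, so it is enough to bound the bracket in (\ref{BKAR}) after this substitution.

\emph{The weight of a tree.} Suppose that $V$ is even and does not depend on the replica $i$, and that $F$ does not depend on the replica $i'$. Then $\Delta_{ii'}(FV)=\partial_YF$, the derivative of $F$ with respect to $(\xi^i,\bar\xi^i)$ in the direction
\[
Y=\nabla^\sharp V:=(\nabla_{\bar\xi^{i'}}V,\,-\nabla_{\xi^{i'}}V).
\]
Root $T$ at $0$. Starting from the leaves, attach to each vertex $i\ne0$, with children $i_1,\dots,i_d$, the tuple of odd matrices
\[
Y_i=\partial_{Y_{i_1}}\cdots\partial_{Y_{i_d}}\nabla^\sharp W(\Psi,\xi^i,\bar\xi^i).
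\]
The bracket in (\ref{BKAR}) is the same expression at the root, with $A$ in place of $\nabla^\sharp W$.

After substitution, adding $\sum_az_aY_{i_a}$ to $(\Xi^i,\bar\Xi^i)$ still gives a point. Its integrated components have norm at most $4$ when $|z_a|\le1/(d\|Y_{i_a}\|)$ for all $a$. Cauchy's formula and the inequality $d^d\le e^dd!$ give
\[
\|Y_i\|\le\ep\,e^dd!\prod_{a=1}^d\|Y_{i_a}\|,
\]
and similarly at the root. So the bracket has norm at most $\|A\|_{r,4}(e\ep)^k\prod_id_i!$, where $d_i$ is the number of children of $i$. The sum $\sum_T\prod_id_i!$ counts the rooted plane trees with $k$ labelled non-root vertices. It is $k!$ times a Catalan number, hence at most $4^kk!$. This proves (\ref{cumulant}).
\end{proof}

\subsection{Unitary integrals}

Let $K=\Un(N_1)\times\dots\times\Un(N_p)$. For $\rho\ge0$, consider the compact set
\[
K_\rho=\Big\{g\in\prod_i\mathrm{GL}_{N_i}(\C):\ \|g_i\|\le e^\rho\text{ and }\|g_i^{-1}\|\le e^\rho\text{ for all }i\Big\}.
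\]
For $f$ holomorphic near $K_\rho$, define the tuple of matrices $Df=(D_if)_i$ by
\[
\frac d{ds}f(ge^{sX})\Big|_{s=0}=\sum_iN_i\Tr\big(X_i\,D_if(g)\big).
\]
We write $\|\cdot\|_{K_\rho}$ for the supremum over $K_\rho$ of the modulus, or of the largest operator norm. Integrals over $K$ are taken against the Haar probability measure.

\begin{prop}\label{prop:haar}
There is an absolute constant $\ep_0\in(0,1)$ with the following property. If $\phi$ is holomorphic near $K_1$ and $\|D\phi\|_{K_1}<\ep_0$, then $\int_Ke^\phi\ne0$. Moreover, for every $A$ holomorphic near $K_1$,
\[
\Big|\int_KAe^\phi\Big|\le\|A\|_{K_1}\Big|\int_Ke^\phi\Big| .
\]
\end{prop}

Let us endow the Lie algebra of $K$ with the scalar product $\sum_iN_i\Tr(X_i^*Y_i)$, and let $(X_a)$ be an orthonormal basis. Let $P_s$ be the semigroup generated by $\frac12\sum_aX_a^2$. It averages over right translations by $K$. It therefore acts on holomorphic functions near $K_\rho$ and contracts $\|\cdot\|_{K_\rho}$. It commutes with $D$, since the Casimir operator is central. The proposition will follow by iterating two lemmas.

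\begin{lem}\label{lem:linear}
There is an absolute constant $T_0\ge1$ such that, for $0<\delta<\rho\le1$ and every integer $k\ge0$,
\[
\|DP_{kT_0}f\|_{K_{\rho-\delta}}\le2^{-k\delta}\|Df\|_{K_\rho}.
\]
\end{lem}

\begin{proof}
It is enough to find $T_0$ such that $\|DP_{T_0}f\|_K\le\frac12\|Df\|_K$. Indeed, an element of $K_{\rho-\delta}$ has the form $Ue^H$, with $U\in K$ and $H$ Hermitian of norm at most $\rho-\delta$. The three lines theorem for $z\mapsto DP_{kT_0}f(Ue^{zH})$, on the strip $0\le\operatorname{Re}z\le\rho/(\rho-\delta)$, then gives the factor $2^{-k\delta/\rho}$.

The semigroups of the different factors commute and are contractions, so we may assume that $K=\Un(N)$. Let $\mathrm{Lip}(f)$ be the supremum on $K$ of $|Xf|/\Tr|X|$, over nonzero skew-Hermitian $X$. Comparing the numerical radius with the norm gives
\[
\tfrac N2\|Df\|_K\le\mathrm{Lip}(f)\le N\|Df\|_K .
\]
Assume that $\mathrm{Lip}(f)\le1$. We show that $\mathrm{Lip}(P_sf)\to0$ as $s\to\infty$, uniformly in $N$ and $f$.

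Write $P_s=P_s'P_s''$, where $P'_s$ is the heat semigroup of the centre and $P''_s$ is that of $\mathrm{SU}(N)$. The latter group has Ricci curvature $1/2$. The Feynman--Kac formula for $1$-forms \cite[\S7.2]{Hsu} expresses $XP_s''f$, for traceless $X$, as $e^{-s/4}$ times the mean derivative of $f$ along the parallel transport of $X$ on a Brownian path. In the left trivialisation, parallel transport is a unitary conjugation, so it preserves $\Tr|X|$. Hence
\begin{equation}\label{traceless}
|XP''_sf|\le e^{-s/4}\Tr|X|\qquad\text{if }\Tr X=0,
\end{equation}
and the same bound holds for $P_sf$.

It remains to treat the unit vector $X_0=i\,\mathrm{Id}/N$, which has $\Tr|X_0|=1$. Fix $U$ and put $v(\theta)=P_s''f(Ue^{\theta X_0})$, so that $|v'|\le1$. We have $e^{2\pi X_0}=e^Y$ with $Y=2\pi(X_0-ie_{11})$, which is traceless and has $\Tr|Y|\le4\pi$. By (\ref{traceless}), the mean of $v'$ over any interval of length $2\pi$ has modulus at most $2e^{-s/4}$. Now $X_0P_sf(U)$ is the mean of $v'$ under a Gaussian law of variance $s$. Convolving this law with the uniform law on $[0,2\pi]$ changes it by $O(s^{-1/2})$ in total variation. Thus
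\[
|X_0P_sf|\le2e^{-s/4}+O(s^{-1/2}).
\]
Every $X$ with $\Tr|X|\le1$ can be written $\alpha X_0+X'$, with $|\alpha|\le1$, $\Tr X'=0$ and $\Tr|X'|\le2$. The claim follows.
\end{proof}

\begin{lem}\label{lem:short}
Assume that $\|D\phi\|_{K_\rho}<\ep$ and $0<\ep T\le\delta<\rho$. Then $P_Te^\phi=e^{\phi_T}$, with $\phi_T$ holomorphic near $K_{\rho-\delta}$. Moreover, for every matrix-valued function $A$ holomorphic near $K_\rho$,
\[
\Big\|\frac{P_T(Ae^\phi)}{P_Te^\phi}\Big\|_{K_{\rho-\delta}}\le\|A\|_{K_\rho},\qquad\|D\phi_T-DP_T\phi\|_{K_{\rho-\delta}}\le\frac{2\ep^2T}\delta .
\]
\end{lem}

\begin{proof}
Where it is defined, let $A_s=P_s(Ae^\phi)/P_se^\phi$. Let $\phi_s=\log P_se^\phi$ be obtained by continuity in $s$. The choice $A=D\phi$ gives $A_s=D\phi_s$. Since $\sum_a(X_a\phi_s)X_a=-D\phi_s$, we have
\begin{equation}\label{drift}
\partial_sA_s=\tfrac12\sum_aX_a^2A_s-\partial_{D\phi_s}A_s ,
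\end{equation}
where $\partial_X$ is the left-invariant derivative in the complex direction $X$.

Call $S\in[0,T]$ \emph{good} if, for all $s\le S$, we have $P_se^\phi\ne0$ and $\|D\phi_s\|<\ep$ on $K_{\rho-\ep s}$. Let $S$ be good and let $g_0\in K_{\rho-\ep S}$. Consider the Stratonovich equation
\[
dg_s=g_s\circ dB_s-g_s\,D\phi_{S-s}(g_s)\,ds,\qquad0\le s\le S,
\]
where $B$ is a Brownian motion in the Lie algebra of $K$. As $B$ is skew-Hermitian, $g_sg_s^*$ is differentiable. Its derivative lies between $-2\ep g_sg_s^*$ and $2\ep g_sg_s^*$. So the solution exists up to time $S$, and $g_s\in K_{\rho-\ep(S-s)}$. By (\ref{drift}), $A_{S-s}(g_s)$ is a bounded martingale. Thus $A_S(g_0)$ is the mean of $A(g_S)$, and
\[
\|A_S\|_{K_{\rho-\ep S}}\le\|A\|_{K_\rho}.
\]
With $A=e^{-\phi}$ and $A=D\phi$, this gives $|P_Se^\phi|\ge\inf_{K_\rho}|e^\phi|$ and $\|D\phi_S\|\le\|D\phi\|_{K_\rho}<\ep$ on $K_{\rho-\ep S}$. Hence the set of good times is closed. It is open by compactness and contains $0$, so $T$ is good. This proves everything but the last inequality.

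Now apply this result to $z\phi$, with $|z|\le\delta/(\ep T)$. At each point of $K_{\rho-\delta}$, the function $z\mapsto P_T(e^{z\phi}D\phi)/P_Te^{z\phi}$ is holomorphic and bounded by $\ep$. It equals $DP_T\phi$ at $z=0$ and $D\phi_T$ at $z=1$. The Schwarz lemma concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:haar}]
Let $\ep_0=1/(800T_0)$. For $j\ge0$, set
\[
\ep_j=4^{-j}\ep_0,\qquad\delta_j=2^{-j-2},\qquad\rho_j=1-\sum_{i<j}\delta_i\ge\tfrac12,\qquad s_j=\sum_{i<j}3T_0/\delta_i .
\]
Suppose that $P_{s_j}e^\phi=e^{\phi_j}$ near $K_{\rho_j}$, with $\|D\phi_j\|_{K_{\rho_j}}<\ep_j$. Take $T=3T_0/\delta_j$, so that $\ep_jT/\delta_j=48T_0\ep_0=0.06$. The two lemmas provide $\phi_{j+1}$, with
\[
\|D\phi_{j+1}\|_{K_{\rho_{j+1}}}\le\ep_j/8+0.12\,\ep_j<\ep_{j+1}.
\]
By induction, the first inequality of Lemma \ref{lem:short} gives
\[
|P_{s_j}(Ae^\phi)|\le\|A\|_{K_1}\,|P_{s_j}e^\phi|\qquad\text{on }K,\text{ for all }j.
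\]
Letting $j\to\infty$ yields the stated inequality. The choice $A=e^{-\phi}$ shows that $\int_Ke^\phi\ne0$.
\end{proof}

\section{Free energy of the Ooguri--Vafa partition function}

Let $n\ge N$. For $Z=(Z_1,\dots,Z_m)\in\Mat_n(\C)^m$, let us set
\[
\Zc(Z)=\Uc\Big(\prod_{c=1}^m\det\big(1+(G_c-1)\otimes Z_c\big)\Big).
\]
If $Z_c=Y_c(1+Y_c)^{-1}$, the dual Cauchy identity and (\ref{trace}) give
\[
\Zc(Z)\prod_c\det(1+Y_c)^N=\sum_\lambda H_L(\lambda;h)\prod_cs_{(\lambda^c)'}(Y_c).
\]
This is the fermionic form of the generating function of \cite{OV}, with $n$ branes on each component. This section proves the following bound.

\begin{prop}\label{prop:OV}
For all $\varrho\ge1$ and $\eta>0$, there is $\theta_0>0$, depending only on $\varrho$, $\eta$ and the braid, with the following property. If $N\le n$ and $n|h|\le\theta_0$, then $\Zc=e^\Phi$, with $\Phi$ holomorphic on the ball $\max_c\|Z_c\|<\varrho$. On this ball, the derivative of $\Phi$ with respect to $Z_c$ in any direction $X$ has modulus at most $\eta\,n\Tr|X|$.
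\end{prop}

\subsection{The symbol of a braid}

We embed $\Mat_N(\C)$ in $\Mat_n(\C)$ by adding zeros, and denote by $P$ the image of the identity. For $x\in\Mat_N(\C)$, let
\[
S(x;\bar\psi,\psi)=\exp\big(n\Tr(\bar\psi\,(x-P)\,\psi)\big).
\]
This is a polynomial in $x$. The two formulas (\ref{gauss}) give
\begin{align}
S(xx';\bar\psi,\psi)&=\E\big[S(x;\bar\psi,\psi+\xi)\,S(x';\bar\psi+\bar\xi,\psi)\big],\label{product}\\
\det\big(1+(x-1)\otimes Z\big)&=\E\,S(x;\bar\xi,-\xi Z).\label{closing}
\end{align}
The \emph{symbol} of $u\in\mathcal P^*$ is the even element $\sigma(u)=u\big(\prod_{k=1}^bS(g_k;\bar\psi_k,\psi_k)\big)$. By (\ref{product}), with one integrated pair for each strand,
\begin{equation}\label{star}
\sigma(uv)(\bar\psi,\psi)=\E\big[\sigma(u)(\bar\psi,\psi+\xi)\;\sigma(v)(\bar\psi+\bar\xi,\psi)\big].
\end{equation}
Direct differentiation shows that
\[
\sigma(\Omega_{kl})=n^2\Tr(P\psi_k\bar\psi_kP\psi_l\bar\psi_l).
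\]
Up to a sign, each nonzero gradient of this element is $n$ times a product of three fields and of projections. Therefore $|\sigma(\Omega_{kl})|_r\le nr^3$.

For an interval $I\subset[0,1]$, the constant term of $\sigma(\Uc_I)$ is $1$. So $W_I=\log\sigma(\Uc_I)$ is well defined. Let us put
\[
\theta=n|h|\,\max\Big(1,\ \sup_s\sum_{k<l}|\gamma_{kl}(s)|\Big).
\]

\begin{lem}\label{lem:symbol}
Let $r\ge1$ and $r_j=r+4j$. If $160\,\theta\sum_{j\ge1}2^{-j}r_j^6\le1$, then $|W_{[0,1]}|_r\le2\theta r^3$.
\end{lem}

\begin{proof}
We may assume that $h\ne0$. Let $I^-$ and $I^+$ be the first and second halves of an interval $I$, so that $\Uc_I=\Uc_{I^+}\Uc_{I^-}$. By (\ref{star}), $e^{W_I}=\E e^W$, with
\[
W=W_{I^+}(\bar\psi,\psi+\xi)+W_{I^-}(\bar\psi+\bar\xi,\psi).
\]
The first term contains no $\bar\xi$ and the second no $\xi$. Hence $\E W=W_{I^+}+W_{I^-}$.

Suppose that $|W_{I^\pm}|_{r_j}\le\ep\le1/25$. We apply Lemma \ref{lem:tree} with radius $r_{j-1}$, taking for $A$ a gradient of $W$ with respect to an external field. Then $\|A\|_{r_{j-1},4}\le2\ep$, and $\E[Ae^W]/\E e^W$ is the corresponding gradient of $W_I$. We get
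\begin{equation}\label{merge}
|W_I-W_{I^+}-W_{I^-}|_{r_{j-1}}\le40\,\ep^2 .
\end{equation}

The linear part $\Lambda_I=h\sum_{k<l}\sigma(\Omega_{kl})\int_I\gamma_{kl}$ is additive in $I$, and $|\Lambda_I|_{r_j}\le\theta|I|r_j^3$. Set
\[
e_j=2^j\max\big\{|W_I-\Lambda_I|_{r_j}:\ I\text{ dyadic of length }2^{-j}\big\}.
\]
For fixed $N$, $n$ and $h$, equation (\ref{KZ}) shows that the coefficients of $W_I-\Lambda_I$ are $O(|I|^2)$. The norms grow polynomially with the radius, so $e_j\to0$.

If $j\ge1$ and $e_j\le\theta$, we can use (\ref{merge}) with $\ep=2^{1-j}\theta r_j^3\le1/80$. It gives
\[
e_{j-1}\le e_j+80\,\theta^2\,2^{-j}r_j^6 .
\]
These increments add up to at most $\theta/2$. Start from an index for which $e_j\le\theta/2$. Downward induction then yields $e_0\le\theta$, and the lemma follows.
\end{proof}

\subsection{Closing the braid}

\begin{proof}[Proof of Proposition \ref{prop:OV}]
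By iterating (\ref{product}) and then using (\ref{closing}), we obtain, for $x_1,\dots,x_p\in\Mat_N(\C)$,
\begin{equation}\label{chain}
\det\big(1+(x_1\cdots x_p-1)\otimes Z\big)=\E\prod_{i=1}^pS\big(x_i;\ \bar\xi_0+\dots+\bar\xi_{i-1},\ \xi_i-\xi_0Z\big).
\end{equation}
Here the pairs with indices $0,\dots,p-1$ are integrated, and $\xi_p=0$. Each word $G_c$ has at most $2b$ letters. Let us write (\ref{chain}) for each of these words, with independent pairs, multiply the results and apply $\Uc$. Since each $g_k$ occurs exactly once, we find $\Zc(Z)=\E e^{W_Z}$. The element $W_Z$ is obtained by substituting the linear combinations of (\ref{chain}) for the fields of
\[
\widetilde W=W_{[0,1]}(\bar\psi,\psi)+n\sum_{k=1}^b\Tr\big(\bar\chi_k(Q-P)\chi_k\big).
\]

Let $r=8b\varrho$. If the integrated fields have norm at most $4$ and $\|Z_c\|<\varrho$, these combinations have norm at most $r$. Take $\theta$ small enough for Lemma \ref{lem:symbol}. Then $\|Q-P\|\le e^\theta-1\le2\theta$, so $|\widetilde W|_r\le2\theta r^3$.

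Each integrated field occurs in at most $2b$ combinations. By the chain rule, the gradients of $W_Z$ have norm at most $2b\varrho\cdot2\theta r^3\le\theta r^4$. If $\theta r^4\le1/25$, Lemma \ref{lem:tree}, with no external field, shows that $\Zc(Z)\ne0$. The ball is convex, so $\Zc=e^\Phi$ with $\Phi$ holomorphic.

The derivative of $W_Z$ with respect to $Z_c$ in the direction $X$ is $n\Tr(XA)$. Here $A$ is a sum of at most $2b$ gradients of $\widetilde W$, multiplied on the right by the field $\xi_0$ of the component $c$. Its norm is at most $2b\cdot2\theta r^3\cdot4\le2\theta r^4$. By Lemma \ref{lem:tree}, the complex matrix $\E[Ae^{W_Z}]/\E e^{W_Z}$ has norm at most $4\theta r^4$. This is at most $\eta$ when $\theta$ is small enough.
\end{proof}

\section{Applications}

\subsection{A disc without zeros}

We now extract one colour from $\Zc$. To keep all potentials small, we use the orthogonality of characters for the matrix $G-1$, and not for $G$ itself. Let $M_k(x)$ be the upper left $k\times k$ minor of a matrix $x$, with $M_0=1$. The function $M_\nu=\prod_\alpha M_{\nu'_\alpha}$ is the diagonal matrix coefficient of a unit highest weight vector of $V_\nu$.

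\begin{lem}\label{lem:inversion}
Let $\nu$ have at most $N$ rows and at most $n$ columns. For $G\in\Mat_N(\C)$ and $y>0$,
\[
\frac{s_\nu(G)}{\dim V_\nu}=\int_{\Un(N)\times\Un(n)}M_\nu(1+yU)\,\det\big(1+y\,U^{-1}\otimes V^{-1}\big)\,\det\big(1+(G-1)\otimes y^{-2}V\big)\,dU\,dV .
\]
\end{lem}

\begin{proof}
Expand both determinants by the identity $\det(1+A\otimes B)=\sum_\mu s_\mu(A)s_{\mu'}(B)$. Integration over $V$ leaves $\sum_\mu y^{-|\mu|}s_\mu(U^{-1})s_\mu(G-1)$, where $\mu$ has at most $N$ rows and $n$ columns. This is a class function of $U$. We may therefore replace $M_\nu(1+yU)$ by its average over conjugations, which is $s_\nu(1+yU)/\dim V_\nu$. Expand the latter by (\ref{binomial}) and integrate over $U$. The result is the right-hand side of (\ref{binomial}) at $Y=G-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $n=RN$ and $y=\ep_0/(50R)$. Let $\theta_0$ be given by Proposition \ref{prop:OV}, for $\varrho=3y^{-2}$ and $\eta=\ep_0y^2/6$. We put $t_0=\theta_0/R$ and assume that $|t|\le t_0$, so that $n|h|\le\theta_0$.

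Let $K=(\Un(N)\times\Un(n))^m$. By (\ref{trace}) and Lemma \ref{lem:inversion}, $J_N(\lambda;t)=\int_Ke^\phi$, where
\[
\phi=\sum_{c=1}^m\Big(\log M_{\lambda^c}(1+yU_c)+\log\det\big(1+y\,U_c^{-1}\otimes V_c^{-1}\big)\Big)+\Phi(y^{-2}V_1,\dots,y^{-2}V_m).
\]
On $K_1$, the logarithms are sums of terms $\Tr\log(1+Y)$ with $\|Y\|\le e^2y\le1/2$. We define them by their power series. Since also $ey^{-2}<\varrho$, the function $\phi$ is holomorphic near $K_1$.

For $\|Y\|\le1/2$, the derivative of $\Tr\log(1+Y)$ in a direction $\dot Y$ has modulus at most $2\Tr|\dot Y|$. As $\lambda^c$ has at most $n$ columns, we obtain on $K_1$
\[
\|D_{U_c}\phi\|\le(2e+2e^2)\,y\,\frac nN<\ep_0,\qquad\|D_{V_c}\phi\|\le2e^2y\,\frac Nn+e\eta y^{-2}<\ep_0 .
\]
Proposition \ref{prop:haar} shows that $J_N(\lambda;t)\ne0$.

Let $\lambda^+\in\Y_{N,R}^m$ be obtained by adding a box to the row $k$ of $\lambda^c$. This multiplies the integrand by $A=(M_k/M_{k-1})(1+yU_c)$. Writing $A$ as a Schur complement gives $\|A-1\|_{K_1}\le ey+2e^2y^2\le1/2$. By Proposition \ref{prop:haar} again,
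\[
\Big|\frac{J_N(\lambda^+;t)}{J_N(\lambda;t)}-1\Big|\le\frac12 .
\]
The principal logarithm of this ratio vanishes at $t=0$ and has modulus at most $\log2<1$. For empty colours $J_N=1$. Adding the boxes one at a time concludes the proof.
\end{proof}

\subsection{Asymptotic expansion of the free energy}

We use Markov's inequality: a polynomial $p$ of degree $D$ on an interval of length $\ell$ satisfies $\sup|p'|\le2D^2\ell^{-1}\sup|p|$. Below, $C$ denotes constants which depend only on $m$ and $R$.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Write $N^{-2}\log J_N(\lambda;t)=\sum_{d\ge1}f_d(N,\lambda)t^d$. By Theorem \ref{thm:zero} and Cauchy's formula,
\begin{equation}\label{coef}
|f_d(N,\lambda)|\le B_d:=mR\,t_0^{-d}\qquad\text{for all }N\ge1,\ \lambda\in\Y_{N,R}^m .
\end{equation}

\emph{From diagrams to shapes.} Fix $d$ and $N\ge2d$. Let $\Sigma$ be the supremum of $|R_d(N,\cdot)|$ on $\Yc_R^m$, where $R_d$ is given by Lemma \ref{lem:taylor}. The differential of $R_d(N,\cdot)$ at a shape $\omega$ has the form
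\[
\ell(\tilde\omega)=\sum_c\int\varphi_c(u)\,\tilde\omega_c(u)\,du,
\]
where the $\varphi_c$ are polynomials of degree less than $2d$. Markov's inequality along the segment from $\omega$ to $\tilde\omega\in\Yc_R^m$ gives $|\ell(\tilde\omega-\omega)|\le8d^2\Sigma$. As $0\in\Yc_R^m$, we get $|\ell(\tilde\omega)|\le16d^2\Sigma$.

Take for $\tilde\omega$ a rectangle $[0,x]\times[0,y]$ in the component $c$, and zero in the others. Then $\ell(\tilde\omega)$ is a polynomial in $(x,y)\in[0,R]\times[0,1]$, of degree at most $2d+1$, whose mixed derivative is $\varphi_c(x-y)$. Two more uses of Markov's inequality give $|\varphi_c|\le Cd^6\Sigma$ on $[-1,R]$. Thus $R_d(N,\cdot)$ is $Cd^6\Sigma$-Lipschitz for the $L^1$ distance.

Every shape is within $L^1$ distance $(R+1)/N$ of the shape of an element of $\Y_{N,R}$, obtained by keeping the boxes that it contains. With (\ref{coef}), this gives $\Sigma\le B_d+Cd^6\Sigma/N$. So there is an integer $C_1=C_1(m,R)$ such that
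\begin{equation}\label{shapes}
|R_d(N,\omega)|\le2B_d\qquad\text{for all }\omega\in\Yc_R^m\text{ and }N\ge N_d:=C_1d^6 .
\end{equation}
We may assume that $C_1\ge4\cdot17^2$.

\emph{From integer to complex ranks.} Fix $\omega$, and set
\[
\Pi(x)=\prod_{j=1}^{2d}(1-j^2x^2)^{3d},\qquad p(x)=\Pi(x)\,R_d(1/x,\omega).
\]
By Lemma \ref{lem:taylor}, $p$ is an even Laurent polynomial, whose highest power is at most $12d^2+3d+2\le D:=17d^2$. By (\ref{shapes}), $|p(1/N)|\le2B_d$ for $N\ge N_d$. In particular $p$ has no negative powers.

The points $1/N$ leave gaps of length at most $N_d^{-2}$ in $[0,1/N_d]$, and $N_d\ge4D^2$. Markov's inequality therefore gives $\sup|p|\le2B_d+\frac12\sup|p|$ on this interval. Applying it repeatedly yields $|p^{(j)}(0)|\le4B_d(2D^2N_d)^j$ for all $j$.

Let $x_d=1/(2D^2N_d)$, so that $1/x_d\le Cd^{10}$. On the complex disc $|x|\le x_d$, we have $|p|\le4eB_d$ and $|\Pi|\ge1/2$. Hence, on that disc,
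\[
R_d(1/x,\omega)=\sum_{g\ge0}F_{g,d}(\omega)\,x^{2g},\qquad|F_{g,d}(\omega)|\le8eB_d\,x_d^{-2g}.
\]
Each $F_{g,d}$ is a polynomial in the moments of $\omega$.

\emph{Summation over $d$.} We claim that, for all $N\ge1$ and $\lambda\in\Y_{N,R}^m$,
\begin{equation}\label{remainder}
\Big|f_d(N,\lambda)-\sum_{g<k}F_{g,d}(\omega_{\lambda,N})\,N^{-2g}\Big|\le C\,4^kB_d\,(Nx_d)^{-2k}.
\end{equation}
If $Nx_d\ge2$, then $N\ge2d$, and this is a bound on the tail of the above series. If $Nx_d<2$, we bound each term separately, using (\ref{coef}) for $f_d$ and the inequality $(Nx_d)^{-2g}\le4^{k-g}(Nx_d)^{-2k}$.

Let us set $F_g(t,\omega)=\sum_{d\ge1}F_{g,d}(\omega)t^d$. For $t_1<t_0$, the series $\sum_dd^{20g}(t_1/t_0)^d$ converges. So $F_g$ is continuous on $\{|t|<t_0\}\times\Yc_R^m$ and holomorphic in $t$. Multiplying (\ref{remainder}) by $N^2t_1^d$ and summing over $d$ gives the theorem.
\end{proof}

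\begin{rmk}
The functions $F_g$ are invariants of the framed link. Indeed, dilating a diagram together with the rank does not change its shape, so the expansion determines $F_g$ on a dense set of shapes. Dividing $J_N$ by its value on the unlink shows that the non-vanishing and the expansion also hold for the invariant normalised by quantum dimensions, on a possibly smaller disc.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AR} A.~Abdesselam and V.~Rivasseau, Explicit fermionic tree expansions, \emph{Lett. Math. Phys.} 44 (1998).

\bibitem{ABDG} S.~Albeverio, L.~Borasi, F.~C.~De Vecchi and M.~Gubinelli, Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions, \emph{Probab. Theory Related Fields} 183 (2022).

\bibitem{BK} D.~Brydges and T.~Kennedy, Mayer expansions and the Hamilton--Jacobi equation, \emph{J. Stat. Phys.} 48 (1987).

\bibitem{CGTV} C.-F.~Chen, J.~Garza-Vargas, J.~Tropp and R.~van Handel, A new approach to strong convergence, arXiv:2405.16026.

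\bibitem{CGM} B.~Collins, A.~Guionnet and E.~Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, \emph{Adv. Math.} 222 (2009).

\bibitem{D} A.~Dahlqvist, Free energies and fluctuations for the unitary Brownian motion, \emph{Comm. Math. Phys.} 348 (2016).

\bibitem{Dr} V.~G.~Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990).

\bibitem{GLL} S.~Garoufalidis, A.~Lauda and T.~T.~Q.~L\^e, The colored HOMFLYPT function is $q$-holonomic, \emph{Duke Math. J.} 167 (2018).

\bibitem{GL} S.~Garoufalidis and T.~T.~Q.~L\^e, Asymptotics of the colored Jones function of a knot, \emph{Geom. Topol.} 15 (2011).

\bibitem{GLM} S.~Garoufalidis, T.~T.~Q.~L\^e and M.~Mari\~no, Analyticity of the free energy of a closed 3-manifold, \emph{SIGMA} 4 (2008), 080.

\bibitem{GO} J.~Gomis and T.~Okuda, Wilson loops, geometric transitions and bubbling Calabi--Yau's, \emph{JHEP} 02 (2007), 083; arXiv:hep-th/0612190.

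\bibitem{GV} R.~Gopakumar and C.~Vafa, On the gauge theory/geometry correspondence, \emph{Adv. Theor. Math. Phys.} 3 (1999).

\bibitem{GGN} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak, Monotone Hurwitz numbers and the HCIZ integral, \emph{Ann. Math. Blaise Pascal} 21 (2014).

\bibitem{GZ} A.~Guionnet and O.~Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002).

\bibitem{Hsu} E.~P.~Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{Kassel} C.~Kassel, \emph{Quantum Groups}, Springer, 1995.

\bibitem{LM} T.~T.~Q.~L\^e and J.~Murakami, The universal Vassiliev--Kontsevich invariant for framed oriented links, \emph{Compositio Math.} 102 (1996).

\bibitem{MMS} A.~Mironov, A.~Morozov and A.~Sleptsov, Genus expansion of HOMFLY polynomials, arXiv:1303.1015.

\bibitem{Novak} J.~Novak, On the complex asymptotics of the HCIZ and BGW integrals, arXiv:2006.04304.

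\bibitem{OO} A.~Okounkov and G.~Olshanski, Shifted Schur functions, \emph{St. Petersburg Math. J.} 9 (1998).

\bibitem{OV} H.~Ooguri and C.~Vafa, Knot invariants and topological strings, \emph{Nucl. Phys. B} 577 (2000).

\bibitem{OS} K.~Osterwalder and R.~Schrader, Euclidean Fermi fields and a Feynman--Kac formula for boson-fermion models, \emph{Helv. Phys. Acta} 46 (1973).

\bibitem{PS} W.~Pedra and M.~Salmhofer, Determinant bounds and the Matsubara UV problem of many-fermion systems, \emph{Comm. Math. Phys.} 282 (2008).

\bibitem{RT} N.~Reshetikhin and V.~Turaev, Ribbon graphs and their invariants derived from quantum groups, \emph{Comm. Math. Phys.} 127 (1990).

\end{thebibliography}

\end{document}
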